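\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title[Schr\"oer's Kummer surfaces]
{A short proof of the Shimada--Zhang theorem on Schr\"oer's Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada and Zhang proved that Schr\"oer's Kummer construction yields all
supersingular $K3$ surfaces of Artin invariant at most $2$ in characteristic $2$.
We give a short proof, which treats both values of the invariant at once,
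by means of a genus one fibration with a section of order $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the ground field $k$ is algebraically closed of characteristic $2$.
By a \emph{supersingular} $K3$ surface we mean a $K3$ surface $X$ of Picard number $22$.
Its N\'eron--Severi lattice $\NS(X)$ has discriminant $-2^{2\sigma(X)}$,
where the integer $\sigma(X)$, the \emph{Artin invariant},
lies between $1$ and $10$ (\cite{Artin1974, RS}).

In odd characteristic, Ogus~\cite{Ogus} identified the supersingular $K3$ surfaces
of Artin invariant at most $2$ with the Kummer surfaces of supersingular abelian surfaces.
In characteristic $2$ those Kummer surfaces are rational~(\cite{Shioda, Katsura}),
and Schr\"oer~\cite{Sch} found the following substitute.
Take the cuspidal curve
$$
C=\Spec k[u^2,u^3]\cup \Spec k[u^{-1}],
$$
and write $v$ for the coordinate on a second copy of it.
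For $(r,s)\in k^2\setminus\{(0,0)\}$, the vector field
\begin{equation}\label{eq:delta}
\delta=(u^{-2}+r)\frac{\partial}{\partial u}+(v^{-2}+s)\frac{\partial}{\partial v}
\end{equation}
gives an action of $\alpha_2$ on $C\times C$.
Schr\"oer proved that the minimal resolution $X_{r,s}$ of $(C\times C)/\alpha_2$
is a $K3$ surface, and that it is supersingular with Artin invariant at most $2$.
We give a new proof of the converse.

\begin{theorem}[Shimada--Zhang~\cite{SZ}]\label{thm:main}
Every supersingular $K3$ surface $X$ over $k$ with $\sigma(X)\le 2$
is isomorphic to $X_{r,s}$ for some $(r,s)\ne(0,0)$.
\end{theorem}

Like the original proof, ours starts from the description of $\NS(X)$
by Rudakov and Shafarevich.
A lattice $\Lambda$ with dual $\Lambda\dual$ is \emph{$2$-elementary of type I}
if $2\Lambda\dual\subset\Lambda$ and $\xi^2\in\Z$ for all $\xi\in\Lambda\dual$.

\begin{theorem}[{\cite[Sections 1, 5 and 8]{RS}}]\label{thm:RS}
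The N\'eron--Severi lattice of a supersingular $K3$ surface over $k$
is even, of signature $(1,21)$, and $2$-elementary of type~I.
Two lattices with these properties and the same discriminant are isomorphic.
\end{theorem}

Here is the idea.
Theorem~\ref{thm:RS} provides a genus one fibration on $X$
whose Weierstrass model has singularities $2D_8+D_4$,
and which has a section of order $2$.
Because of this section, the equation has the form $y^2+a_1xy=x^3+a_2x^2+a_4x$.
The three singular points force $a_1=0$ and reduce the equation to
\begin{equation}\label{eq:Wc}
W_c\;:\quad y^2=x^3+c\,(t^3+t)\,x^2+t^4x \qquad (c\in k^\times).
\end{equation}
A change of variables then shows that $W_c$ is birational to $X_{r,s}$ when $c=(r/s)^3$.

\medskip
Shimada and Zhang transport a polarization of degree $2$ with singularities $4D_4+5A_1$
from one of Schr\"oer's surfaces to $X$.
They follow five splitting lines through the discriminant group
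to prove that the new double plane is inseparable, and then solve for its sextic.
For $\sigma(X)=1$ they quote the uniqueness of that surface.
The proof below needs no comparison of curves on two surfaces,
no splitting lines and no uniqueness theorem for $\sigma(X)=1$.
From~\cite{Sch} it uses only that $X_{r,s}$ is a $K3$ surface.
Its other inputs are Theorem~\ref{thm:RS}
and the general facts (F), (W) and (D) stated in \S\ref{sec:fibration} and \S\ref{sec:equation}.

\medskip
The method of passing from a decomposition of $\NS(X)$ to a Weierstrass equation
goes back, for supersingular $K3$ surfaces, to Rudakov and Shafarevich~\cite{RS2}.
It was applied to Artin invariant $1$ by Dolgachev and Kond\=o~\cite{DK}
and by Elkies and Sch\"utt~\cite{ES};
see Katsura, Kond\=o and Sch\"utt~\cite{KKS} for higher invariants.
The fibration that we select is not new either.
On $X_{r,s}$ it comes from a projection of $C\times C$ and is studied in~\cite{Sch},
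and for Artin invariant $1$ it is number $9$ in~\cite[Table 1]{ES}.
Our contribution is the observation that this fibration can be built from the lattice alone,
and that its section of order $2$ determines the equation with very little computation.

In related work, Kond\=o and Schr\"oer~\cite{KS} proved the analogue of
Theorem~\ref{thm:main} for $\mu_2$ and Artin invariant at most $3$,
using a configuration of thirty curves.
Matsumoto~\cite{Mat} placed both constructions in a general theory of
inseparable Kummer surfaces, based on Kummer lattices and the Cartier operator.

\medskip
In \S\ref{sec:lattice} we define two lattices,
from which the fibration is obtained in \S\ref{sec:fibration}.
Its equation is found in \S\ref{sec:equation}
and compared with Schr\"oer's quotient in \S\ref{sec:schroeer}.
These steps are put together in \S\ref{sec:proof}.

\section{Two lattices of rank $20$}\label{sec:lattice}

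We call $-\xi^2$ the \emph{norm} of a vector $\xi$ of a negative-definite lattice;
a \emph{root} is a vector of norm $2$.
Let $U$ be the unimodular lattice with basis $f,o$ such that $f^2=0$, $fo=1$ and $o^2=-2$.

For $n=4,8$, let $D_n\subset\Z^n$ consist of the vectors with even coordinate sum,
with the negative of the standard form. It has discriminant $4$.
With $e:=(1,0,\dots,0)$ and $h:=(1/2,\dots,1/2)$, we have
$$
D_n\dual=\Z^n\cup(h+\Z^n).
$$
Hence $D_n$ is $2$-elementary of type I.
Non-zero vectors of $D_n\dual$ have norm at least $1$,
and vectors of $h+\Z^8$ have norm at least $2$.
Put $R:=D_8\oplus D_8\oplus D_4$, and consider in $R\dual$
$$
g:=(h,h,0),\qquad g':=(h-e,e,e),\qquad L_2:=R+\Z g,\qquad L_1:=L_2+\Z g'.
$$

\begin{lemma}\label{lem:lattice}
Let $\sigma$ be $1$ or $2$.
\begin{itemize}
\item[(1)] $L_\sigma$ is an even lattice, $2$-elementary of type I, with discriminant $2^{2\sigma}$.
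\item[(2)] Every root of $L_\sigma$ lies in $R$.
\item[(3)] Every vector of norm $4$ in $g+R$ is orthogonal to the summand $D_4$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $g^2=g'^2=-4$ and $gg'=-2$, the lattice $L_\sigma$ is even.
It is $2$-elementary of type I because $R$ is so and
$R\subset L_\sigma\subset L_\sigma\dual\subset R\dual$.
The non-zero classes of $L_1/R$ are those of $g$, $g'$ and $g-g'=(e,h-e,-e)$.
Thus $[L_\sigma:R]=2^{3-\sigma}$, and the discriminant is $2^6/4^{3-\sigma}=2^{2\sigma}$.
For a vector in one of these three classes, the norms of its components
are at least $(2,2,0)$, $(2,1,1)$ and $(1,2,1)$, respectively.
This gives (2) and (3).
\end{proof}

\section{A genus one fibration with a section of order $2$}\label{sec:fibration}

A \emph{genus one fibration} is an elliptic or quasi-elliptic fibration.
A divisor is \emph{vertical} if it is supported on fibers.
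We recall two standard facts about a $K3$ surface $X$.

\medskip
{\bf (F)} (\cite[Section 3]{RS}.)
Every primitive vector of $\NS(X)$ with square $0$ is sent by some isometry of $\NS(X)$
to the class of a fiber of a genus one fibration $X\to\P^1$.

\medskip
{\bf (W)} (\cite[Chapter V]{CD}.)
Let $X\to\P^1$ be a genus one fibration with a section $O$.
The fiber components disjoint from $O$ form an $ADE$-configuration of smooth rational curves.
Contracting them gives the \emph{Weierstrass model} $W$,
whose singularities are rational double points of the corresponding types.
If $t$ is an affine coordinate on $\P^1$,
then the part of $W\setminus O$ over $t\ne\infty$ has an equation
\begin{equation}\label{eq:weier}
\Phi:=y^2+a_1xy+a_3y+x^3+a_2x^2+a_4x+a_6=0,
\end{equation}
with $a_i\in k[t]$ and $\deg a_i\le 2i$.
The part over $t\ne0$, which we call the \emph{second chart},
has coordinates $(x/t^4,\,y/t^6,\,1/t)$ and coefficients $a_i/t^{2i}$.

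\begin{proposition}\label{prop:fibration}
A supersingular $K3$ surface $X$ with $\sigma:=\sigma(X)\le2$
has a genus one fibration with disjoint sections $O$ and $P$ such that
\begin{itemize}
\item[(i)] the singularities of the Weierstrass model $W$ are of type $2D_8+D_4$,
\item[(ii)] the image of $P$ in $W$ does not contain the $D_4$-point, and
\item[(iii)] $2P$ and $2O$ are linearly equivalent on the generic fiber.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:RS}, Lemma~\ref{lem:lattice}(1) and (F),
we can identify $\NS(X)$ with $U\oplus L_\sigma$
so that $f$ is the fiber class of a genus one fibration.
A class $d$ with $d^2=-2$ and $df=1$ is effective,
by Riemann--Roch and the nefness of $f$.
It is therefore the class of a section plus an effective vertical divisor.
Taking $d=o$, we find a section $O$.
The classes $f$ and $[O]$ span a copy of $U$,
whose orthogonal complement is isomorphic to $f^\perp/\Z f\cong L_\sigma$.
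So we may change the identification to have $o=[O]$.

The fiber components disjoint from $O$ give roots of $L_\sigma$.
Conversely, a root of $L_\sigma$ is effective up to sign and orthogonal to $f$ and $o$,
so it is an integral combination of these components.
By Lemma~\ref{lem:lattice}(2), they generate $R$.
This proves (i).
It also shows that the classes of vertical divisors form the group $\Z f+R$,
because a fiber component meeting $O$ has multiplicity $1$.

Next take $d=o+2f+g$, for which $d^2=-2$, $df=1$ and $do=0$.
Write $d=[P]+[V]$, where $P$ is a section and $V\ge0$ is vertical. Then
$$
[P]=o+mf+\xi\qquad\text{with $m\in\Z$ and $\xi\in g+R$}.
$$
Since $g\notin R$, we have $P\ne O$.
Both terms of $PO+VO=do=0$ are thus non-negative, and so $PO=0$.
This means that $m=2$, and then $P^2=-2$ gives $\xi^2=-4$.
By Lemma~\ref{lem:lattice}(3), $P$ meets no curve over the $D_4$-point, which is (ii).
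Finally, $2[P]-2[O]$ lies in $\Z f+R$.
As $\Pic(X)=\NS(X)$, we obtain (iii).
\end{proof}

\section{The Weierstrass equation in characteristic $2$}\label{sec:equation}

The tangent cone of a rational double point of type $D_n$ is a double plane;
see the normal forms in~\cite{Artin1977}.
In characteristic $2$ the square of a linear form has no mixed terms, so we have:

\medskip
{\bf (D)} At a point of type $D_n$ on the surface~\eqref{eq:weier},
the mixed derivatives $\Phi_{xy}$ and $\Phi_{xt}$ vanish.

\begin{proposition}\label{prop:equation}
In suitable coordinates, the surface $W$ of Proposition~\ref{prop:fibration}
has the equation~\eqref{eq:Wc} for some $c\ne0$.
\end{proposition}

\begin{proof}
Each fiber of $W$ is an integral plane cubic,
so it contains at most one singular point of $W$, and this point is not on $O$.
Choose $t$ so that the $D_8$-points lie over $0$ and $\infty$,
and the $D_4$-point lies over $1$.

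\smallskip
{\it The coefficients $a_1$, $a_3$ and $a_6$.}
Since $P$ is disjoint from $O$, its coordinates $x$ and $y$
are polynomials in $t$ of degrees at most $4$ and $6$.
After a translation we have $P=(0,0)$, and hence $a_6=0$.
By (iii), the line $x=0$ is tangent to the generic fiber at $P$, and hence $a_3=0$.
By (D), applied in both charts, $\Phi_{xy}=a_1$ vanishes at $0$, $1$ and $\infty$
as a section of $\mathcal O_{\P^1}(2)$. Hence $a_1=0$, and
$$
\Phi=y^2+x^3+a_2x^2+a_4x.
$$

{\it The coefficients $a_2$ and $a_4$.}
If $a_4(\tau)=0$ with $\tau\in k$,
then $(x,y,t)=(0,0,\tau)$ is a singular point of $W$ on $P$,
so $\tau=0$ by (ii).
After scaling $x$ and $y$, we therefore have $a_4=t^n$ with $0\le n\le8$.
A substitution $y\mapsto y+b(t)x$ with $\deg b\le2$ adds $b^2$ to $a_2$,
so we may also assume that $a_2=ct^3+c't$.
The three derivatives
$$
\Phi_{xt}=nt^{n-1},\qquad \Phi_x=x^2+t^n,\qquad \Phi_t=(ct^2+c')x^2+nt^{n-1}x
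$$
vanish at the $D_4$-point, where $t=1$.
They show in turn that $n$ is even, that $x=1$ at this point, and that $c'=c$.
The equation is now
\begin{equation}\label{eq:n}
y^2=x^3+c\,(t^3+t)\,x^2+t^nx ,
\end{equation}
and its singular locus is given by $x^2+t^n=c(t+1)^2x^2=0$.
This locus is finite, so $c\ne0$.

\smallskip
{\it The exponent $n$.}
If $n=0$, there is no singular point over $t=0$, contrary to our choice of $t$.
If $n=2$, the singular point over $t=0$ is the origin.
Its blow-up is covered, along the exceptional line, by the two charts
\begin{align*}
y_1^2&=t\,(x_1^3+cx_1^2+x_1+ct^2x_1^2), & (x,y)&=(tx_1,ty_1),\\
y_2^2&=x\,(1+ct_2+t_2^2+cx^2t_2^3), & (t,y)&=(xt_2,xy_2).
\end{align*}
Since $c\ne0$, the cubic $x_1^3+cx_1^2+x_1$ has three simple roots.
They give three $A_1$-points, and there is no other singular point on the line.
So the origin has a resolution with only four exceptional curves,
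which is impossible for a $D_8$-point.
We conclude that $n\ge4$.
In the second chart, \eqref{eq:n} keeps its form with $8-n$ in place of $n$.
Hence $8-n\ge4$ as well, and $n=4$.
\end{proof}

\section{Schr\"oer's Kummer surfaces in Weierstrass form}\label{sec:schroeer}

An affine equation of $(C\times C)/\alpha_2$ is given in~\cite[Proposition 6.2]{Sch}.
We need only the function field, which we compute directly in other coordinates.

\begin{lemma}\label{lem:quotient}
If $rs\ne0$ and $c=(r/s)^3$, then $X_{r,s}$ is birational to $W_c$.
\end{lemma}

\begin{proof}
The function field $K$ of $X_{r,s}$ is the kernel of the derivation~\eqref{eq:delta} on $k(u,v)$.
Put $p:=1+\sqrt r\,u$ and $q:=1+\sqrt s\,v$. Then
$$
\delta(p+p^{-1})=(1+p^{-2})\,\delta(p)
=\frac{ru^2}{p^2}\cdot\frac{\sqrt r\,p^2}{u^2}=r^{3/2},
$$
and likewise $\delta(q+q^{-1})=s^{3/2}$. Hence $K$ contains
$$
w:=p^2,\qquad t:=q^2,\qquad z:=p+p^{-1}+\sqrt c\,(q+q^{-1}).
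$$
As $\partial z/\partial p\ne0$ and $\delta\ne0$, we have
$$
k(w,t)\subsetneq k(w,t,z)\subset K\subsetneq k(p,q).
$$
The total degree of this tower is $4$. Therefore $K=k(w,t,z)$, with the relation
$$
z^2=w+w^{-1}+c\,(t+t^{-1}).
$$
Multiplying by $t^6w^2$ and putting $x:=t^2w$ and $y:=t^3wz$, we get~\eqref{eq:Wc}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $X$ be a supersingular $K3$ surface with $\sigma(X)\le2$.
By Propositions~\ref{prop:fibration} and~\ref{prop:equation},
it is birational to $W_c$ for some $c\ne0$.
Choose $r\in k$ with $r^3=c$.
By Lemma~\ref{lem:quotient}, $X$ is birational to $X_{r,1}$.
Birational $K3$ surfaces are isomorphic, so $X\cong X_{r,1}$.
\qed

\begin{remark}
For $rs\ne0$, the surface $X_{r,s}$ has Artin invariant $1$ exactly when $r^3=s^3$
(\cite{Sch}, as stated in~\cite[Theorem 1.1]{SZ}).
If $\sigma(X)=1$, the constant $c$ above must therefore be $1$.
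Thus the known uniqueness of the supersingular $K3$ surface of Artin invariant $1$
(\cite{RS2, DK}), which is an input in~\cite{SZ}, follows here as a consequence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin1974}
M.~Artin, \emph{Supersingular $K3$ surfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{Artin1977}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$},
Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem{CD}
F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I},
Progress in Mathematics 76, Birkh\"auser, Boston, 1989.

\bibitem{DK}
I.~Dolgachev and S.~Kond\=o,
\emph{A supersingular $K3$ surface in characteristic $2$ and the Leech lattice},
Int. Math. Res. Not. (2003), no.~1, 1--23.

\bibitem{ES}
N.~D.~Elkies and M.~Sch\"utt,
\emph{Genus $1$ fibrations on the supersingular $K3$ surface in characteristic $2$ with Artin invariant $1$},
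Asian J. Math. \textbf{19} (2015); arXiv:1207.1239.

\bibitem{Katsura}
T.~Katsura, \emph{On Kummer surfaces in characteristic $2$},
Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977),
Kinokuniya, Tokyo, 1978, 525--542.

\bibitem{KKS}
T.~Katsura, S.~Kond\=o and M.~Sch\"utt,
\emph{The $2$-divisibility of divisors on $K3$ surfaces in characteristic $2$},
arXiv:2410.14085.

\bibitem{KS}
S.~Kond\=o and S.~Schr\"oer, \emph{Kummer surfaces associated with group schemes},
Manuscripta Math. \textbf{166} (2021); arXiv:1912.12015.

\bibitem{Mat}
Y.~Matsumoto, \emph{Inseparable Kummer surfaces}, arXiv:2403.02770.

\bibitem{Ogus}
A.~Ogus, \emph{Supersingular $K3$ crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{RS2}
A.~N.~Rudakov and I.~R.~Shafarevich,
\emph{Supersingular $K3$ surfaces over fields of characteristic $2$},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 848--869.

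\bibitem{RS}
A.~N.~Rudakov and I.~R.~Shafarevich,
\emph{Surfaces of type $K3$ over fields of finite characteristic},
Current problems in mathematics, Vol.~18, VINITI, Moscow, 1981, 115--207.

\bibitem{Sch}
S.~Schr\"oer, \emph{Kummer surfaces for the self-product of the cuspidal rational curve},
J. Algebraic Geom. \textbf{16} (2007), 305--346; arXiv:math/0504023.

\bibitem{SZ}
I.~Shimada and D.-Q.~Zhang,
\emph{On Kummer type construction of supersingular $K3$ surfaces in characteristic $2$},
Pacific J. Math. \textbf{232} (2007), 379--400; arXiv:0709.1985.

\bibitem{Shioda}
T.~Shioda, \emph{Kummer surfaces in characteristic $2$},
Proc. Japan Acad. \textbf{50} (1974), 718--722.

\end{thebibliography}

\end{document}
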